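\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Cx}{\mathbb C}
\newcommand{\Zx}{\mathbb Z}
\newcommand{\Os}{\mathcal O}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Ah}{\widehat{\mathfrak A}}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Rd}{\mathbf R}
\newcommand{\Dd}{\mathbf D}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
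\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[ADE fibrations in every characteristic]{Noncommutative resolutions of ADE fibrations in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14A22, 14J17, 14G17}
\keywords{Quiver moduli, rational double points, noncommutative resolutions}

\begin{document}

\begin{abstract}
A.~Quintero V\'elez and A.~Boer showed that the $N=1$ ADE quiver algebra is derived equivalent to the small resolutions of a general ADE fibered complex Calabi-Yau threefold. We extend this to every characteristic, including mixed characteristic, with no genericity assumption. In residue characteristics $2$, $3$ and $5$ this algebra misses some ADE fibrations, and we recover them by adding an explicit finite list of cycles to its relations. Locally, the resulting algebras give exactly the simultaneous resolutions of families of rational double points, and their Dynkin quotients are complete invariants. In particular, we match Artin's rational double points with the deformed preprojective algebras of Dynkin type.
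\end{abstract}

\maketitle

\section*{Introduction}

A complex Kleinian singularity can be studied entirely through the preprojective algebra of an extended Dynkin quiver $Q$. Moduli of representations give the minimal resolution \cite{CS98}, which is derived equivalent to the algebra \cite{KV00}. Adding scalars to the relations gives the deformations \cite{CrH98}.

If the scalars are polynomials in one variable, one obtains the ADE fibered Calabi-Yau threefolds of F.~Cachazo, S.~Katz and C.~Vafa \cite{CKV01}, and an algebra of V.~Ginzburg \cite{Gin06}, the $N=1$ ADE quiver algebra. The main theorem of A.~Quintero V\'elez and A.~Boer \cite{QB08} says that, for sufficiently general polynomials, this algebra is a noncommutative resolution of the threefold and is derived equivalent to its small resolutions. Their proof passes through a finite subgroup of $\mathrm{SL}(2,\Cx)$ and through the theory of complex flops.

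We ask what the theorem becomes over an arbitrary base, for instance for a surface over a $p$-adic ring whose reduction has rational double points. In small characteristic the finite subgroup is not available. Worse, the Dynkin diagram no longer determines the singularity: M.~Artin \cite{Art77} found five singularities $E_8^0,\dots,E_8^4$ in characteristic $2$. One preprojective algebra cannot describe them all. Writing $\delta$ for the minimal imaginary root of $Q$, we prove the following.

\begin{itemize}
\item Over any commutative noetherian ring $R$, the algebra with relation $\sum[a,a^*]=\sum\lambda_ie_i$, where $\sum\delta_i\lambda_i=0$, is derived equivalent to a simultaneous resolution of the spectrum of its centre (Theorem~\ref{global}).
\item Let $R$ be complete local, with algebraically closed residue field of any characteristic. Every simultaneous resolution of a rational double point deformed over $R$ is a moduli space of representations of, and is derived equivalent to, an algebra whose relations at the Dynkin vertices are
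\[
\sum[a,a^*]=\sum\lambda_ie_i+\sum s_jc_j .
\]
The $c_j$ are the cycles of Table~\ref{table}, and a trace condition forces the relation at the extending vertex. Conversely, all choices of nonunits $\lambda_i$ and elements $s_j$ of $R$ occur (Theorems~\ref{construct} and~\ref{complete}).
\item The quotient of this $R$-algebra by the extending vertex determines the fibration and its resolution (Theorem~\ref{torelli}).
\item Over a field, $c_j$ gives Artin's singularity with upper index $j$ (Theorem~\ref{artin}). For example, in characteristic $2$ the singularities $E_8^1,E_8^2,E_8^3,E_8^4$ come from the relations
\[
x+y+z=(xy)^7,\quad (xy)^4,\quad (xy)^2,\quad xy
\]
among the three loops at the branch vertex.
\item Over an excellent Dedekind domain, or a complete discrete valuation ring in the local case, all these algebras are derived equivalent to every crepant resolution of the threefold, projective or not (Theorem~\ref{any}). The case $R=\Cx[u]$ contains the theorem of \cite{QB08}.
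\end{itemize}

Three limitations should be stated. The results involving the cycles $c_j$ are complete local. The relation at the extending vertex is found by successive approximation, and we have no general closed formula for it. For fibrations with no simultaneous resolution we obtain a derived equivalence for any crepant resolution, but the quiver description only after a finite base change (Theorem~\ref{monodromy}).

Over $\Cx$ the first item is essentially known; see \cite{GS04,Sz08} and J.~Karmazyn's universal algebras \cite{Kar19}. M.~Van den Bergh \cite{VdB04} constructs tilting bundles in relative dimension one in any characteristic, without determining the relations of their endomorphism algebras; see also \cite{Tom26}. The McKay correspondence of C.~Liedtke \cite{Lie24} concerns linearly reductive quotient singularities, and Y.~Lekili \cite{Lek26} obtains noncommutative resolutions over any field in the multiplicative setting. Dynkin preprojective algebras with higher order terms in their relations were introduced by J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski \cite{BES07}. We rely on the computation of the zeroth Hochschild homology of Dynkin preprojective algebras \cite{MOV06,Sch16}. The idea of using this homology to distinguish such algebras appears in work of D.~Kaplan \cite{Kap23}. To our knowledge the second, third and fourth items are new.

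Section~\ref{s1} collects the results that we quote. Section~\ref{s2} treats scalar parameters over an arbitrary ring. Section~\ref{s3} introduces the general parameters and shows that they describe all simultaneous resolutions. Section~\ref{s4} deals with arbitrary crepant resolutions of threefolds.

\section{Algebraic and geometric context}\label{s1}

Throughout, $k$ is an algebraically closed field of any characteristic. The quiver $Q$ is extended Dynkin with vertex set $I=\{0,\dots,n\}$, $n\ge1$, and $\delta_0=1$. Deleting $0$ gives the Dynkin quiver $Q'$. Paths are composed like maps. In the path algebra of the double $\overline Q$ put
\[
r=\sum_{a\in Q}[a,a^*],\qquad r_i=e_ire_i,
\]
and let $\Pi=k\overline Q/(r)$, graded by path length. Define $r'$, $r_i'$ and $\Pi'$ in the same way for $Q'$. The orientation does not matter, since $(a,a^*)\mapsto(a^*,-a)$ preserves $r$.

Let $\Rep$ be the affine space over $\Zx$ of representations of $\overline Q$ of dimension $\delta$, and let $G=\prod_{i\ne0}\GL(\delta_i)$. Then $\Rep$ has relative dimension $2\dim G+2$. Write $\mu=(r_i)_{i\neq0}\colon\Rep\to\operatorname{Lie}G$ and $V=\Spec\Zx[\Rep]^G$. We use the following facts.

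\begin{enumerate}
\item[(A)] The standard three-term complex of projective $\Pi$-bimodules is a self-dual resolution of $\Pi$ \cite{EE07,CrK22}. Thus $\Pi$ has global dimension $2$. For complexes with finite dimensional cohomology, $\Rd\Hom(M,N)\cong\Rd\Hom(N,M)^*[-2]$, and the Euler form $\chi$ is the symmetric form of $Q$.
\item[(B)] The scheme $\mu^{-1}(0)\subseteq\Rep_k$ is reduced and irreducible of codimension $\dim G$, and its general point is a simple module \cite[Theorem~1.2]{Cr01}.
\item[(C)] Suppose $\theta(\delta)=0$ and $\theta(\beta)\ne0$ for $0<\beta<\delta$. The $\theta$-stable locus of $\Rep$ is a principal $G$-bundle over a fine moduli scheme $\mathcal M_\theta$, projective over $V$. The scheme $V$ is of finite type, and its geometric points correspond to semisimple representations \cite{K94,Ses77}.
\item[(D)] Let $C$ be a complete rational double point of type $Q'$ over $k$. Its minimal resolution carries globally generated bundles $T_0=\Os,T_1,\dots,T_n$, where $T_i$ has rank $\delta_i$ and, for $i\ne0$, has degree $1$ on the $i$th exceptional curve and $0$ on the others. The modules $M_i=\Gamma(T_i)$ are the indecomposable reflexive $C$-modules \cite{AV85}. The sum of the $T_i$ is a tilting bundle with endomorphism algebra $\End_C(\bigoplus M_i)$ \cite[\S3]{VdB04}. The quiver of this algebra is $\overline Q$, and for $i\ne0$ there is an almost split sequence $0\to M_i\to\bigoplus M_j\to M_i\to0$, with one middle term for each edge at $i$ \cite{AR87}.
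\end{enumerate}

Here a tilting bundle on $Y$ is a vector bundle $T$ without higher self-extensions which generates the derived category of quasi-coherent sheaves. In all our situations it gives an equivalence $\Rd\Hom(T,-)\colon\Dd^b(\Coh Y)\to\Dd^b(\md\End T)$. Tilting bundles deform in the following way; compare \cite{Kar18}.

\begin{lem}\label{lift}
Let $R\to C$ be a local homomorphism of complete noetherian local rings with residue field $k$. Let $Y$ be flat over $R$ and proper over $C$, with closed fibre of dimension at most one. A tilting bundle $T_k$ on $Y_k=Y\otimes_Rk$ lifts to a bundle $T$ on $Y$, uniquely up to isomorphism. This bundle is tilting, $\End T$ is flat over $R$, and $\End T\otimes_Rk=\End T_k$.
\end{lem}

\begin{proof}
The obstructions to lifting lie in an $H^2$, which vanishes, and the choices are governed by $H^1(\sEnd T_k)=0$. Grothendieck's existence theorem gives $T$. We have $\Rd\Gamma(\sEnd T)\Lot_Rk=\End T_k$. Nakayama's lemma and the local flatness criterion give everything except generation. For perfect $N$, let $N'$ be the cone of $\Rd\Hom(T,N)\Lot_{\End T}T\to N$. Then $N'\Lot_Rk$ is orthogonal to $T_k$, hence zero. As $N'$ is bounded above with coherent cohomology, $N'=0$.
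\end{proof}

In types $D$ and $E$, orient $Q$ towards the branch vertex of $Q'$. Let $x,y,z$ be the cycles of length two at that vertex along the three arms of $Q'$, in order of increasing arm length. Table~\ref{table} defines cycles $c_1,\dots,c_\ell$ of decreasing length, depending on $Q'$ and $p=\operatorname{char}k$. In every case not listed we put $\ell=0$.

\begin{table}[ht]
\centering
\begin{tabular}{clll}
$p$&$Q'$&lengths&$c_1,\dots,c_\ell$\\ \hline
2&$D_n$, $\ell=\lfloor n/2\rfloor-1$&$4\ell,\dots,8,4$&$(xy)^\ell,\dots,(xy)^2,\ xy$\\
2&$E_6$&$4$&$xy$\\
2&$E_7$&$16,8,4$&$(xy)^4,\ (xy)^2,\ xy$\\
2&$E_8$&$28,16,8,4$&$(xy)^7,\ (xy)^4,\ (xy)^2,\ xy$\\
3&$E_6$, $E_7$&$6$&$xy^2$\\
3&$E_8$&$18,6$&$(xy^2)^3,\ xy^2$\\
5&$E_8$&$10$&$xyxy^2$
\end{tabular}
\medskip
\caption{The additional cycles.}\label{table}
\end{table}

Write $\HH_0(B)=B/[B,B]$. Two more known results are governed by this table.

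\begin{enumerate}
\item[(E)] There are exactly $\ell+1$ complete rational double points of type $Q'$ over $k$. They carry an upper index $0,\dots,\ell$, and the Tjurina number strictly decreases as the index increases \cite[\S3]{Art77}.
\item[(F)] The positive degree part of $\HH_0(\Zx\overline{Q'}/(r'))$ is a direct sum of one copy of $\Zx/p$ in degree $d$ for each prime $p$ and length $d$ listed for $Q'$ \cite{Sch16}; see also \cite{MOV06}.
\end{enumerate}

\begin{lem}\label{basis}
The classes of $e_1,\dots,e_n,c_1,\dots,c_\ell$ form a basis of $\HH_0(\Pi')$.
\end{lem}

\begin{proof}
By (F) it suffices to see that each $c_j$ spans its degree. Rotation and the relations along the arms move any cycle of positive length to the branch vertex, where it becomes a polynomial in $x$ and $y$. Powers of $x$ or of $y$ alone give zero, since they can be moved to the end of an arm. In type $D$ we have $x^2=y^2=0$, so only powers of $xy$ remain.

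Types $E_6$ and $E_7$ are quotients of type $E_8$, where $x^2=y^3=(x+y)^5=0$. Only cyclic words in $\alpha=xy$ and $\beta=xy^2$ remain. Expanding $x(x+y)^5x$ and $x(x+y)^5yx$ shows that
\[
\alpha^3+\beta^2=0,\qquad\alpha^2\beta+\alpha\beta\alpha+\beta\alpha^2=0
\]
may be used inside cyclic words. There is only one cyclic word in each of the degrees $4,6,8,10$. In degrees $16$ and $18$ the first rule makes every word equal to $\pm\alpha^4$ and $\pm\beta^3$ respectively. In degree $28$ it makes every word other than $(\alpha^2\beta)^2$ equal to $\pm\alpha^7$, and the second rule gives $(\alpha^2\beta)^2=2\alpha^7$.
\end{proof}

\section{The $N=1$ ADE quiver algebra over an arbitrary ring}\label{s2}

This section gives a proof of the basic equivalence which uses no finite group. It combines the resolution of the diagonal of \cite{KN90} with the indecomposability argument of \cite{BKR01}.

\subsection{General setup}

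Let $R$ be a commutative noetherian ring and let $\lambda\in R^I$ satisfy $\sum\delta_i\lambda_i=0$. Put
\[
\Af^\lambda=R\overline Q\Big/\Big(r-\sum\lambda_ie_i\Big).
\]
For $R=\Cx[u]$ this is the algebra of \cite{QB08}. Fix $\theta$ as in (C). Let $Y\subseteq\mathcal M_\theta\times\Spec R$ be the closed subscheme of $\Af^\lambda$-modules, and let $T=\bigoplus T_i$ be the universal module, with $T_0=\Os_Y$. Everything is obtained by base change from the universal case $R_{\rm u}=\Zx[\lambda_1,\dots,\lambda_n]$, which we grade by $\deg\lambda_i=2$.

Let $M,N$ be the two pullbacks of $T$ to $Y\times_RY$, and consider
\begin{equation}\label{koszul}
\bigoplus_{i\in I}\sHom(M_i,N_i)\longrightarrow\bigoplus_{a\in\overline Q}\sHom(M_{t(a)},N_{h(a)})\longrightarrow\bigoplus_{i\in I}\sHom(M_i,N_i).
\end{equation}
The first map is $\phi\mapsto(N_a\phi-\phi M_a)_a$. The second is the transpose of the first with $M$ and $N$ exchanged, for the trace pairing on the outer terms and the symplectic pairing on the middle term. Up to sign the composite is $\phi\mapsto r(N)\phi-\phi\, r(M)=0$.

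\begin{lem}\label{diagonal}
The scheme $Y$ is smooth over $R$ of relative dimension two, $\omega_{Y/R}$ is trivial, and \eqref{koszul} resolves the structure sheaf of the diagonal $\Delta$.
\end{lem}

\begin{proof}
Taking traces shows that the relation at $0$ follows from the others. At a stable point, the image of the differential of $(r_i)_{i\in I}$ is the annihilator of the endomorphisms, which are scalars. This hyperplane projects isomorphically to $\operatorname{Lie}G$. So $\mu$ is smooth on the stable locus, which gives the first claim. Adjunction gives the second, because $G$ acts with trivial determinant on $\Rep$ and on $\operatorname{Lie}G$.

For the last claim we may take $R=R_{\rm u}$, since all sheaves involved are flat over $R$. At a geometric point the outer cohomology groups of \eqref{koszul} are $\Hom(M,N)$ and $\Hom(N,M)^*$, and the Euler characteristic is zero. Thus the complex is exact off $\Delta$, which has codimension two. By the acyclicity lemma it resolves its cokernel $\mathcal H$.

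After any base change, maps $\mathcal H\to\Os$ are the same as homomorphisms $N\to M$. The fibres of $\mathcal H$ have dimension at most one, so locally $\mathcal H\cong\Os_Z$. On $Z$ there is a nowhere vanishing homomorphism $N\to M$, which is an isomorphism by stability. Hence $Z\subseteq\Delta$ as schemes. The identity of $T$ gives a surjection $\mathcal H\to\Os_\Delta$, which is therefore an isomorphism.
\end{proof}

\subsection{The universal module}

We first compute the endomorphisms of $T$ on the central fibre.

\begin{lem}\label{central}
If $R=k$ and $\lambda=0$, then $\Pi\to\Rd\Gamma(Y,\sEnd T)$ is an isomorphism.
\end{lem}

\begin{proof}
The functor $\Phi=\Rd\Gamma(T\otimes-)$ to complexes of left $\Pi$-modules has the left adjoint $\Psi=T^*\Lot_\Pi-$. By (A), the kernel of $\Psi\Phi$ is \eqref{koszul}. Hence the counit $\Psi\Phi\to\mathrm{id}$ is an isomorphism, and $\Psi$ kills the cone of every unit map.

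Let $L$ be a simple module of dimension $\beta<\delta$. Then $\chi(\beta,\beta)>0$, so by (A) it is the only simple module of that dimension. It is therefore unchanged by rescaling the arrows, and must be a vertex simple $S_i$. It follows that every nonsimple module of dimension $\delta$ is nilpotent. If $T_y$ is simple, then (A) gives $\Rd\Hom(\Psi S_i,\Os_y)=\Rd\Hom(S_i,T_y)=0$. So the perfect complex $\Psi S_i$ is supported over the origin of $V$, and $\Phi\Psi S_i$ has finite dimensional cohomology.

Let $K_i$ be the cone of $S_i\to\Phi\Psi S_i$. By adjunction $\Rd\Hom(K_i,\Phi\Psi S_i)=0$, and by (A) there are no maps in the other direction either. Hence $S_i\cong\Phi\Psi S_i\oplus K_i[-1]$. So each $S_i$ lies in the image of $\Phi$ or in the kernel of $\Psi$. Adjacent simples have nonzero extensions, so the same alternative holds for all $i$. The image of $Y$ in $V_k$ is closed, nonempty by (B), and stable under scaling. Thus some $T_y$ is nilpotent, and $\Psi S_i\neq0$ for any $S_i\subseteq T_y$. Therefore every $S_i$ is in the image of $\Phi$.

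Now the cone $K$ of $\Pi\to\Phi\Psi\Pi=\Rd\Gamma(\sEnd T)$ satisfies $\Rd\Hom(K,S_i)=0$ for all $i$. Its cohomology modules are graded and vanish in low degrees, since $Y$ is projective over $V_k$. The highest nonzero one would map onto some $S_i$. Hence $K=0$.
\end{proof}

\begin{thm}\label{global}
For every $R$ and $\lambda$ as above, $T$ is a tilting bundle with $\End T=\Af^\lambda$, so that
\[
\Dd^b(\Coh Y)\cong\Dd^b(\md\Af^\lambda).
\]
The algebra $\Af^\lambda$ is flat over $R$ and finite over its centre $C=\Gamma(\Os_Y)\cong e_0\Af^\lambda e_0$. The geometric fibres of $X=\Spec C$ over $R$ are surfaces with at worst rational double points, and the fibres of $Y$ are their minimal resolutions.
\end{thm}

\begin{proof}
Lemma~\ref{diagonal} shows that $T$ generates. Take $R=R_{\rm u}$. By (C), the graded pieces of $H^j(\sEnd T)$ are finitely generated abelian groups, zero in low degrees. By Lemma~\ref{central}, $\Rd\Gamma(\sEnd T)\Lot_Rk=\Pi$ for every $k$, where the $\lambda_i$ map to zero. The graded Nakayama lemma shows that the higher cohomology vanishes and that $\End T$ is free over $R$. The map $\Af^\lambda\to\End T$ becomes bijective over each such $k$. It is therefore surjective, hence split over $R$, hence bijective. Base change gives the same conclusions for every $R$.

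Finiteness over $C$ follows from projectivity over $V_R$. A central element is an endomorphism of the universal module, and these are scalars because $\mathcal H=\Os_\Delta$.

For $R=k$ and $\lambda=0$, the ring $C$ is a domain $C_0$ of dimension two, by (B). For $R=k$ and any $\lambda$, freeness of the universal family gives $C$ a filtration with $\gr C=C_0$. So $Y$ is a connected smooth surface, birational and projective over $X$. It has $H^1(\Os_Y)=0$ and $\omega_Y\cong\Os_Y$. This means that $X$ has at worst rational double points and that $Y$ is its minimal resolution.
\end{proof}

\begin{cor}\label{graded}
The ring $C_0$ is a normal graded hypersurface. The algebra $\Pi$ is maximal Cohen-Macaulay over $C_0$, and
\[
\Pi=\End_{C_0}(\Pi e_0)=\Big(k[\mu^{-1}(0)]\otimes\End\big(\textstyle\bigoplus k^{\delta_i}\big)\Big)^G .
\]
\end{cor}

\begin{proof}
Rational double points are hypersurface singularities. The bundle $\sEnd T$ is self-dual without higher cohomology, so $\Pi$ is Cohen-Macaulay by Grothendieck duality. The first equality holds off the origin and both sides are reflexive. By (B), restriction to the stable locus embeds the last algebra in $\End T=\Pi$, compatibly with the map from $\Pi$.
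\end{proof}

\section{ADE fibrations and their simultaneous resolutions}\label{s3}

In this section $(R,\mf)$ is a complete noetherian local ring with residue field $k$. A \emph{local ADE fibration} of type $Q'$ is a scheme $X=\Spec C$, where $C$ is a complete noetherian local ring, flat over $R$, and $C\otimes_Rk$ is a rational double point of type $Q'$ over $k$. A \emph{simultaneous resolution} is a proper map $Y\to X$ such that $Y$ is flat over $R$ and $Y_k\to X_k$ is the minimal resolution.

\subsection{The algebra $\Ah^\tau$}

Let $F$ be the algebra of formal series of paths in $\overline Q$ with coefficients in $R$. Give the arrows order $1$ and $\mf$ order $3$. This defines a complete filtration $F_{\ge m}$ with $\gr F=\gr R\otimes_kk\overline Q$. Ideals of $F$ are understood to be closed. A \emph{parameter} is a sum
\[
\tau=\sum_{i\ne0}\tau_i,\qquad\tau_i\in e_iF_{\ge3}e_i .
\]

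Let $P$ be the ring of power series over $R$ in the coordinates of $\Rep$, filtered in the same way. Elements of $F$ evaluate to matrices over $P$. Let $\mathfrak a\subseteq P$ be generated by the entries of $r_i-\tau_i$ for $i\ne0$. We call $\tau_0\in e_0F_{\ge3}e_0$ a \emph{closing term} for $\tau$ if
\[
\sum_{i\in I}\tr\tau_i\in\mathfrak a .
\]
Since $\sum\tr r_i=0$, this says that the $1\times1$ matrix $r_0-\tau_0$ lies in $\mathfrak a$. For $\tau_i=\lambda_ie_i$ one can take $\tau_0=-(\sum_{i\ne0}\delta_i\lambda_i)e_0$, which recovers the condition of Section~\ref{s2}.

\begin{prop}\label{closing}
Every parameter has a closing term, and
\[
\Ah^\tau=F/(r_i-\tau_i\mid i\in I)
\]
does not depend on its choice. This algebra is finite over a central complete noetherian local subring $C^\tau\cong e_0\Ah^\tau e_0$. Both rings are flat over $R$, and
\[
\gr\Ah^\tau=\gr R\otimes\Pi,\qquad\gr C^\tau=\gr R\otimes C_0 .
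\]
\end{prop}

\begin{proof}
The initial forms of the generators of $\mathfrak a$ are the entries of $\mu$. They form a regular sequence by (B), so $\gr(P/\mathfrak a)=\gr R\otimes k[\mu^{-1}(0)]$. Let $B$ be the algebra of $G$-invariant matrices of size $\sum\delta_i$ over $P/\mathfrak a$, with the induced filtration. Initial forms of invariants are invariant. Hence Corollary~\ref{graded} gives
\[
\gr F\longrightarrow\gr B\hookrightarrow\gr R\otimes\Pi,
\]
and the composite is the quotient by $(r)$.

It follows that $\gr B=\gr R\otimes\Pi$, that $F\to B$ is strictly surjective, and that its kernel $N$ has $\gr N=(r)$. Thus $e_0Ne_0$ contains an element $r_0-\tau_0$ with initial form $r_0$, and $\tau_0$ is a closing term. For any closing term the elements $r_i-\tau_i$ lie in $N$ and their initial forms generate $\gr N$. So they generate $N$, and $\Ah^\tau=B$.

The scalar matrices $C^\tau=(P/\mathfrak a)^G$ are central and map isomorphically to $e_0Be_0$. Finiteness and the noetherian property lift from the graded rings. Lifting homogeneous bases of $\Pi$ and $C_0$ identifies $B$ and $C^\tau$ with products of copies of $R$, which are flat.
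\end{proof}

The closing term was defined near the zero representation. It has the same effect near every nilpotent one.

\begin{lem}\label{automatic}
Consider a representation of dimension $\delta$ over a local artinian $R$-algebra with residue field $k$, whose closed fibre is nilpotent. If it satisfies $r_i=\tau_i$ for all $i\ne0$, then it satisfies $r_0=\tau_0$.
\end{lem}

\begin{proof}
On an infinitesimal neighbourhood in $\Rep_R$ of the nilpotent locus of $\Rep_k$, all sufficiently long paths vanish. The relations for $i\neq0$ cut out a closed subscheme $Z$ of this neighbourhood, and $r_0-\tau_0$ is a $G$-invariant function on $Z$. The completed local ring of $Z$ at the origin is a quotient of $P/\mathfrak a$. So the support of this function is a closed $G$-stable set of nilpotent representations which misses the origin. Every nilpotent orbit has the origin in its closure. Hence the support is empty.
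\end{proof}

\subsection{From parameters to fibrations}

Put $X^\tau=\Spec C^\tau$. Let $Y^\tau$ be the $X^\tau$-scheme of locally free quotient modules of $\Ah^\tau e_0$ of dimension $\delta$. It is closed in a product of Grassmannians, hence projective over $X^\tau$. Its points are the modules generated at the vertex $0$. These are the stable modules for any $\theta$ with $\theta_i>0$ for $i\ne0$.

\begin{thm}\label{construct}
For every parameter $\tau$, the scheme $X^\tau$ is a local ADE fibration of type $Q'$, and $Y^\tau$ is a simultaneous resolution. The universal module is a tilting bundle with endomorphism algebra $\Ah^\tau$.
\end{thm}

\begin{proof}
Write $A=\Ah^\tau\otimes_Rk$ and $C=C^\tau\otimes_Rk$. These are the rings of Proposition~\ref{closing} for the reduction of $\tau$. The properties in (A) and Corollary~\ref{graded} lift from $\gr A=\Pi$ and $\gr C=C_0$. Thus $C$ is a normal hypersurface of dimension two, and $A$ is Cohen-Macaulay of global dimension at most two. Moreover $A=\End_C(Ae_0)$, since $\gr\End_C(Ae_0)$ embeds in $\End_{C_0}(\Pi e_0)=\gr A$.

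For a reflexive $C$-module $N$, the $A$-module $\Hom_C(Ae_0,N)$ is a second syzygy, hence projective. So the $e_iAe_0$ are all the indecomposable reflexive $C$-modules. In particular the class group of $C$ is finite, and $C$ is rational by \cite[Theorem~17.4]{Lip69}. It is therefore a rational double point. Since $A$ has quiver $\overline Q$, its type is $Q'$ by (D).

Let $S$ be the minimal resolution of $\Spec C$, with the tilting bundle $T_S$ of (D), so that $\End T_S=A$. As $T_S$ is globally generated, it defines a map $f\colon S\to Y^\tau_k$. The equivalence $\Rd\Gamma(T_S\otimes-)$ sends $\Os_s$ to the module $f(s)$. By Serre duality on $S$, finite length $A$-modules satisfy $\Ext^2(M,N)=\Hom(N,M)^*$. If both have dimension $\delta$, then $\chi(M,N)=\chi(\Os_s,\Os_s)=0$. Consequently distinct closed points of $Y^\tau_k$ give orthogonal modules, and $\dim\Ext^1(M,M)=2$ at every closed point.

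The completed local ring of $Y^\tau$ at $M$ prorepresents the deformations of $M$ as an $\Ah^\tau$-module; here $C^\tau$ acts by scalars because the module is generated at $0$. By Lemma~\ref{automatic}, these are the deformations of $M$ as a representation of $\overline Q$ which satisfy the $\dim G$ equations at the vertices $i\ne0$. Now $\mathcal M_\theta$ is smooth of relative dimension $\dim G+2$, and the tangent space $\Ext^1(M,M)$ has dimension two. So the local ring is $R[[t_1,t_2]]$. Thus $Y^\tau$ is flat over $R$ and $Y_k^\tau$ is a regular surface.

The proper map $f$ is injective on closed points and bijective on tangent spaces, by the equivalence. A closed point outside its image would give a nonzero object of $\Dd^b(\Coh S)$ orthogonal to all $\Os_s$, which is impossible. So $f$ is an isomorphism. By Lemma~\ref{lift}, the universal module $T$ is tilting and $\End T$ is flat over $R$. The map $\Ah^\tau\to\End T$ is bijective modulo $\mf$, hence bijective.
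\end{proof}

\subsection{From fibrations to parameters}

Let $Y\to X$ be any simultaneous resolution of type $Q'$. Lift the bundles of (D) to $Y$ and let $T$ be their sum. By Lemma~\ref{lift}, $T$ is globally generated and tilting, and $B=\End T$ is flat over $R$, with $e_0Be_0=\Gamma(\Os_X)$. A \emph{presentation with parameter $\tau$} is a continuous surjection of $R$-algebras $\varpi\colon F\to B$ which sends $e_i$ to the projector on $T_i$ and kills $r_i-\tau_i$ for $i\ne0$.

\begin{lem}\label{present}
A presentation exists. Any presentation with parameter $\tau$ induces isomorphisms $\Ah^\tau\cong B$, $X\cong X^\tau$ and $Y\cong Y^\tau$.
\end{lem}

\begin{proof}
Choose irreducible maps in $B\otimes k$ as images of the arrows. By the almost split sequence at $i\ne0$, a combination of the cycles $aa^*$ or $a^*a$ at $i$, with all coefficients nonzero, lies in the cube of the radical. (For $n=1$, take the components of this sequence as the arrows.) Since $Q'$ is a tree, we can rescale the arrows so that these combinations are multiples of the $r_i$. Lifting the arrows to $B$ gives a surjection $\varpi$ with $\varpi(r_i)\in\varpi(F_{\ge3})$ for $i\ne0$. This is a presentation.

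Given a presentation, Lemma~\ref{automatic} shows that $r_0-\tau_0$ acts as zero on $T$ over every artinian neighbourhood of a closed point. So $\varpi$ induces a surjection $\Ah^\tau\to B$. Modulo $\mf$ its source is an order in a matrix algebra over a two-dimensional domain, so every nonzero ideal meets that domain. As $e_0Be_0\otimes k$ has dimension two, the surjection is bijective modulo $\mf$. By flatness it is bijective. The family $T$ now defines a map $Y\to Y^\tau$ of proper $X$-schemes which are flat over $R$. It is an isomorphism because it is one modulo $\mf$.
\end{proof}

The next lemma removes commutators from a parameter.

\begin{lem}\label{move}
Suppose $B$ has a presentation with parameter $\sigma+g$, where $g\in F_{\ge m}$ and $m\ge3$. Suppose that
\[
g\equiv\sum_{a\in\overline Q}[a,w_a]\pmod{e_0Fe_0+F_{\ge m+1}},\qquad w_a\in e_{t(a)}F_{\ge m-1}e_{h(a)} .
\]
After changing the arrows by elements of $F_{\ge m-1}$, we obtain a presentation with parameter $\sigma+g'$, where $g'\in F_{\ge m+1}$. If $g$ and all $w_a$ lie in the ideal $(e_0)$, then so does $g'$.
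\end{lem}

\begin{proof}
Define an automorphism $\psi$ of $F$ by $a\mapsto a-w_{a^*}$ and $a^*\mapsto a^*+w_a$ for $a\in Q$. Then
\[
\psi(r)=r+\sum_{a\in\overline Q}[a,w_a]-\sum_{a\in Q}[w_{a^*},w_a].
\]
The last sum has order at least $2m-2\ge m+1$. Also $\psi-\mathrm{id}$ raises order by at least $m-2$, so $\psi$ fixes $\sigma+g$ modulo $F_{\ge m+1}$. Hence $\psi(r_i-\sigma_i-g_i)=r_i-\sigma_i-g_i'$ for $i\neq0$, with $g_i'\in F_{\geq m+1}$. The new presentation is $\varpi\psi^{-1}$. In the last case $\psi$ is the identity modulo $(e_0)$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{complete}
Let $Y\to X$ be a simultaneous resolution of a local ADE fibration of type $Q'$ over $R$. There is a parameter
\begin{equation}\label{normal}
\tau=\sum_{i=1}^n\lambda_ie_i+\sum_{j=1}^\ell s_jc_j,\qquad\lambda_i\in\mf,\quad s_j\in R,
\end{equation}
such that $Y\to X$ is isomorphic to $Y^\tau\to X^\tau$ and
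\[
\Dd^b(\Coh Y)\cong\Dd^b(\md\Ah^\tau).
\]
\end{thm}

\begin{proof}
Suppose we have a presentation with parameter $\sigma+g$, where $\sigma$ has the form \eqref{normal} and $g\in F_{\ge m}$. For $m=3$ this is Lemma~\ref{present}. A cycle which visits $0$ can be rotated so that it is based at $0$, and every commutator of paths that occurs in a rotation is a sum of commutators with arrows. By Lemma~\ref{basis}, modulo $e_0Fe_0+F_{\ge m+1}$ we can therefore write $g$ as a sum of terms of order $m$ of three kinds: terms of the form \eqref{normal}, terms $ur_iv$ with $i\ne0$, and terms $[a,w_a]$.

Absorb the terms of the first kind into $\sigma$. Modulo $\ker\varpi$, a term $ur_iv$ equals $u(\sigma_i+g_i)v$, which has order at least $m+1$. Lemma~\ref{move} removes the terms of the third kind. This replaces $m$ by $m+1$. The changes in $\sigma$ and in the arrows converge, and give a presentation with parameter \eqref{normal}. Now apply Lemma~\ref{present} and Theorem~\ref{construct}.
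\end{proof}

\subsection{The Dynkin quotient}

Let $F'$ be the algebra of formal series of paths in $\overline{Q'}$, viewed inside $F$. For a parameter $\tau\in F'$ put
\[
\Bf^\tau=\Ah^\tau/(e_0)=F'/(r'-\tau).
\]
This is a finite $R$-algebra, and it does not involve the closing term. For complex flops it is the contraction algebra of W.~Donovan and M.~Wemyss, which is known to determine the isolated singularity \cite{JKM24}. The following statement uses the $R$-algebra structure, but holds over any base $R$.

\begin{thm}\label{torelli}
The rule $(Y^\tau\to X^\tau)\mapsto\Bf^\tau$ is a bijection from isomorphism classes of simultaneous resolutions of local ADE fibrations of type $Q'$ over $R$ to isomorphism classes of $R$-algebras $F'/(r'-\tau)$, where $\tau\in F'$ is any parameter.
\end{thm}

\begin{proof}
By Theorem~\ref{complete} every simultaneous resolution has this form. The rule is well defined, because the bundles $T_i$ are determined by $Y$ up to isomorphism and relabelling. It is surjective by Theorem~\ref{construct}.

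Suppose $\Bf^\sigma\cong\Bf^\tau$. After conjugation, the isomorphism permutes the $e_i$ by a symmetry of the Dynkin diagram. Such a symmetry extends to the extended diagram, so after relabelling we may assume that the $e_i$ are fixed. The isomorphism then lifts to an automorphism $\phi$ of $F'$, with $\phi(a)=u_aa+(\text{longer paths})$ for units $u_a\in R$. We can write
\[
\phi(r_i'-\sigma_i)=t_i(r_i'-\tau_i)+\sum c_{u,v}\,u(r_j'-\tau_j)v,
\]
where $t_i,c_{u,v}\in R$ and the paths $u,v$ have positive total length. If $n\ge2$, the terms of order two give $t_i\equiv u_au_{a^*}$ modulo $\mf$ for each edge at $i$. So all $t_i$ are congruent to one unit $t$. If $n=1$, then $\sigma$ and $\tau$ generate the same ideal of $R$, and we may take $t=t_1$ to be a unit.

Extend $\phi$ to $F$ by $a\mapsto a$, $a^*\mapsto ta^*$ on the arrows $a\in Q$ meeting $0$. Write $r_i=r_i'+r_i''$. Modulo the elements $r_j-\tau_j$ with $j\ne0$,
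\[
\phi(r_i-\sigma_i)\equiv(t-t_i)r_i''-\sum c_{u,v}\,ur_j''v\ \in\ (e_0)\cap F_{\ge3}.
\]
Composing $\phi$ with $F\to\Ah^\tau$ thus gives a presentation of $\Ah^\tau$ with parameter $\sigma+g$, where $g\in(e_0)$.

Every cycle in $g$ visits $0$. Rotating it to $0$, one arrow at a time, writes it modulo $e_0Fe_0$ as a sum of commutators $[a,w]$ in which $w$ still visits $0$. Lemma~\ref{move} therefore raises the order of $g$, keeping $g\in(e_0)$ and leaving $\sigma$ unchanged. In the limit we obtain a presentation with parameter $\sigma$, and Lemma~\ref{present} finishes the proof.
\end{proof}

Over a field the correspondence can be made explicit.

\begin{thm}\label{artin}
Let $R=k$ and $\tau=\sum s_jc_j$. Artin's index of $X^\tau$ is the largest $j$ with $s_j\ne0$, and is $0$ if $\tau=0$. Consequently, if the relations of $\Pi'$ are perturbed in $F'$ by arbitrary series of cycles of length at least three, the resulting algebra is isomorphic to exactly one of
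\[
\Pi',\ \Bf^{c_1},\ \dots,\ \Bf^{c_\ell}.
\]
\end{thm}

\begin{proof}
Call the integer in the statement $j(\tau)$. We first show that it is an invariant of $\Bf^\tau$. For a finite dimensional algebra $B$ put
\[
h_m(B)=\dim B/([B,B]+\operatorname{rad}^{m+1}B).
\]
Let $\tau\ne0$ and let $d$ be the length of $c_{j(\tau)}$, the shortest cycle in $\tau$. Clearly $h_m(\Bf^\tau)=h_m(\Pi')$ for $m<d$.

For $m=d$, let $W$ be the space of cyclic words of length at most $d$, modulo the elements $cr_i'$ with $c$ a cycle of positive length. Then $h_d(\Pi')$ and $h_d(\Bf^\tau)$ are the codimensions in $W$ of the spans of the $r_i'$ and of the $r_i'-\tau_i$ respectively. The only linear relation among the $r_i'$ in $W$ is $\sum r_i'=0$. The degree $d$ part of $W$ is $\HH_0(\Pi')_d$, where $\sum\tau_i\ne0$ by Lemma~\ref{basis}. So the $r_i'-\tau_i$ are independent, and $h_d(\Bf^\tau)=h_d(\Pi')-1$. This recovers $d$, and hence $j(\tau)$.

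The invariant $j(\tau)$ takes $\ell+1$ values. By (E) and Theorem~\ref{torelli} there are exactly $\ell+1$ isomorphism classes. So $j(\tau)$ is a complete invariant, and it remains to match the labels.

Put $c_0=0$, take $i<j$, and consider $c_i+tc_j$. The proof of Proposition~\ref{closing} applies over $k[t]$, filtered by path length alone. It gives a hypersurface in $k[t][[\xi,\eta,\zeta]]$ which specializes to $X^{c_i}$ at $t=0$ and to $X^{c_j}$ at each $t\ne0$. By semicontinuity, the Tjurina number of $X^{c_i}$ is at least that of $X^{c_j}$. By (E), this forces $j(\tau)$ to be Artin's index.
\end{proof}

In particular no cycle can be omitted from Theorem~\ref{complete}. Scalar parameters suffice precisely in the cases not listed in Table~\ref{table}. We illustrate with the smallest remaining case.

\begin{exam}
Let $Q'$ have type $D_4$. Write $a_0,\dots,a_3$ for the arrows from the leaves of $Q$ to its centre, with $a_0$ starting at $0$. Put $w=a_0a_0^*$, and let $x,y,z$ be the other three cycles $a_ia_i^*$. Take $\tau=sxy$ with $s\in R$. The relations away from $0$ are
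\[
a_i^*a_i=0\quad(i=1,2,3),\qquad x+y+z+w=sxy .
\]
In a representation of dimension $\delta$, the $2\times2$ matrices $x,y,z,w$ have determinant zero and the first three have trace zero. Taking determinants in $x+y-sxy=-(z+w)$ gives $\tr(xy)=\tr(zw)$. So $-s\,a_0^*za_0$ is a closing term, and the remaining relation is
\[
a_0^*a_0=s\,a_0^*za_0 .
\]
Let $\xi=\tr(yz)$, $\eta=\tr(xz)$ and $\zeta=\tr(xyz)$. Then $\zeta^2=-\xi\eta\tr(xy)$, and $\det w=0$ gives $\tr(xy)=s\zeta-\xi-\eta$. Hence
\[
\zeta^2=\xi\eta(\xi+\eta-s\zeta).
\]
In characteristic $2$ this is Artin's equation for $D_4^0$ when $s=0$, and for $D_4^1$ when $s=1$.
\end{exam}

\section{Derived equivalence for threefolds}\label{s4}

We return to a base of dimension one. A \emph{crepant resolution} of a normal Gorenstein threefold $X$ is a proper birational map $\pi\colon Y'\to X$ with $Y'$ regular and $\pi^!\Os_X\cong\Os_{Y'}$. Small resolutions are crepant. A \emph{noncommutative crepant resolution} of $\Spec C$ is an algebra $\End_C(M)$, with $M$ reflexive, which is Cohen-Macaulay and has finite global dimension.

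\subsection{Arbitrary crepant resolutions}

The following argument needs neither flops nor vanishing theorems.

\begin{thm}\label{any}
Let $A=\Af^\lambda$ with $R$ an excellent Dedekind domain, or let $A=\Ah^\tau$ with $R$ a complete discrete valuation ring. Let $X=\Spec C$ be the associated threefold. Then $A$ is a noncommutative crepant resolution of $X$. Every crepant resolution $Y'\to X$ carries a tilting bundle with endomorphism algebra $A$, and so
\[
\Dd^b(\Coh Y')\cong\Dd^b(\md A).
\]
\end{thm}

\begin{proof}
Let $Y$ be the moduli space, with its tilting bundle $T$. It is a crepant resolution of $X$ with fibres of dimension at most one. Regularity of $Y$ gives finite global dimension of $A$. As in Corollary~\ref{graded}, $A$ is Cohen-Macaulay and equals $\End_C(Ae_0)$.

Over a point of codimension two, $Y$ and $Y'$ are both the minimal resolution. Hence they agree outside the fibres over finitely many closed points of $X$. These fibres of $Y'$ contain no divisor. Indeed, such a divisor would be exceptional over the regular scheme $Y$, and so would have positive discrepancy. Let $E$ be the reflexive sheaf on $Y'$ which agrees with $T$ outside these fibres, and put $\mathcal B=\sEnd E$. Then $\End E=A$.

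Localize at one of the closed points $\mathfrak n$. Let $Z\subseteq Y'$ be its fibre and $U=Y'\setminus Z$. Since $\sEnd T$ has no higher direct images,
\[
H^1(U,\mathcal B)=H^2_{\mathfrak n}(A)=0 .
\]
We have $H^1_Z(\mathcal B)=0$ by reflexivity, and $H^2(Y',\mathcal B)=0$. The local cohomology sequence therefore gives $H^1(Y',\mathcal B)=0$ and $H^2_Z(\mathcal B)=0$.

By local and Grothendieck duality, the second equality says that $\Ext^1(\mathcal B,\Os_{Y'})=0$. As $H^2$ vanishes on $Y'$, this group maps onto the sections of $\mathcal Ext^1(\mathcal B,\Os_{Y'})$. That sheaf has finite support, so it is zero. The reflexive sheaf $\mathcal B$ has projective dimension at most one, and is thus locally free. By \cite[Theorem~4.4]{AG60}, a reflexive module over a regular local ring with free endomorphism ring is free. So $E$ is a vector bundle without higher self-extensions.

It remains to show that $E$ generates. For $N\in\Dd^b(\Coh Y')$ form the triangle
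\[
\Rd\Hom(E,N)\Lot_AE\longrightarrow N\longrightarrow N' .
\]
The first term lies in the thick subcategory $\langle E\rangle$, because $A$ has finite global dimension. We have $\Rd\Hom(E,N')=0$, and Grothendieck duality gives $\Rd\Hom(N',E)=0$. So the triangle splits. For a closed point $y$, the object $\Os_y$ is indecomposable and receives a nonzero map from $E$. Hence $\Os_y\in\langle E\rangle$. For any $N$ it follows that $\Rd\Hom(N',\Os_y)=0$ for all $y$, so $N'=0$.
\end{proof}

\subsection{Fibrations with monodromy}

An ADE fibered threefold may have a crepant resolution although it has no simultaneous resolution. The algebras $\Ah^\tau$ control this case too. For complex flops, compare \cite{Kar19}.

\begin{thm}\label{monodromy}
Let $X$ be any local ADE fibration over a complete discrete valuation ring $R$, and let $Y'\to X$ be a crepant resolution. Then $Y'$ is derived equivalent to a noncommutative crepant resolution $A$ of $X$ such that
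\[
A\otimes_RR'\cong e\,\Ah^\tau e
\]
for a finite extension $R\subseteq R'$, a parameter $\tau$ of the form \eqref{normal} over $R'$, and a sum $e$ of vertex idempotents containing $e_0$.
\end{thm}

\begin{proof}
Write the divisor $Y'_k$ as $S+D$, with $S$ the strict transform of $X_k$. By adjunction, a generator of $\omega_{X_k}$ has poles on the normalization of $S$ along the preimage of $D$ and along the conductor. It has no poles, because rational double points are canonical. So $S$ is normal and disjoint from $D$. As $Y_k'$ is connected, $D=0$. Thus $S=Y_k'$ is crepant over $X_k$, and is obtained from the minimal resolution by contracting some curves.

Let $I'$ consist of $0$ and the indices of the curves which are not contracted. For $i\in I'$, the bundle $T_i$ of (D) is globally generated and has degree zero on the contracted curves. So it is trivial near them and descends to $S$. The sum of the descended bundles has no higher self-extensions. It contains $\Os_S$, and it is an extension of its determinant $L$, which is ample and globally generated, by a trivial bundle. Since $\Os_S\oplus L$ generates \cite[Lemma~3.2.2]{VdB04}, this sum is tilting. Lemma~\ref{lift} lifts it to a tilting bundle $E$ on $Y'$. As in Theorem~\ref{any}, $A=\End E$ is a noncommutative crepant resolution.

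The completions of $Y'$ at the singular points of $S$ are local ADE fibrations. By Artin's theorem \cite{Art74}, they all acquire simultaneous resolutions over a finite extension $R'$ of $R$. Modulo each power of the uniformizer these resolutions are isomorphisms away from the closed points, so they glue into $Y'_{R'}$. The resulting formal scheme is algebraizable, since an ample line bundle lifts. We obtain $g\colon Y\to Y'_{R'}$, where $Y$ is a simultaneous resolution of $X_{R'}$ and $\Rd g_*\Os_Y=\Os$.

By Theorem~\ref{complete}, $Y\cong Y^\tau$ with $\tau$ of the form \eqref{normal}. The bundle $g^*E$ lifts $\bigoplus_{i\in I'}T_i$, and this lift is unique because there are no self-extensions. With $e=\sum_{i\in I'}e_i$ we conclude that
\[
A\otimes_RR'=\End(g^*E)=e\,\Ah^\tau e .\qedhere
\]
\end{proof}

\end{document}
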